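\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\legendre}[2]{\genfrac(){}{}{#1}{#2}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\case}[1]{\medskip\noindent\emph{Case}~#1:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Metacommutation in quaternion orders and hereditary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R52, 11S45}

\begin{document}

\begin{abstract}
Cohn and Kumar found the sign and the number of fixed points of the
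permutation that metacommutation induces on the Hurwitz primes of norm $p$.
We determine the sign for ideals of every norm in every quaternion order over
$\Z$, and for ideals of odd norm in hereditary orders of every degree. At an
odd prime it is an explicit power of a Legendre symbol, and we show that no
such law holds for general orders of degree three or more. We also extend
the description of the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns metacommutation in orders that need not be maximal, for
norms that need not be prime. Let $B$ be a central simple algebra over $\Q$,
with reduced norm $\N$ and reduced trace $\tr$. Let $\Or$ be an order in $B$,
and write $\Or_p=\Or\otimes\Z_p$. By an \emph{ideal of norm} $m$ we mean a
left ideal $I\subseteq\Or$ whose completion at each prime $p$ is generated by
an element $\alpha$ with $\ord_p\N(\alpha)=\ord_p m$. Let $X(m)$ be the finite
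set of these ideals. If $Q\in\Or$ has norm prime to $m$, then
\emph{metacommutation} by $Q$ is the permutation
\[
\tau_Q(I)=IQ+m\Or
\]
of $X(m)$. When $I=\Or P$ and $\tau_Q(I)=\Or P'$, we have $PQ=Q'P'$ for some
$Q'\in\Or$, so $\tau_Q$ records the effect of exchanging two factors.

Conway and Smith \cite[Chapter~5]{CS} introduced this operation for Hurwitz
primes. Cohn and Kumar \cite{CK} proved that if $Q$ is a Hurwitz prime and
$m=p$ is an odd prime, then $\tau_Q$ has sign $\legendre{\N(Q)}{p}$. They also
showed \cite[\S4]{CK} that it has $1+\legendre{\Delta}{p}$ fixed points, where
$\Delta=\tr(Q)^2-4\N(Q)$, unless $Q$ is a scalar modulo $p$. Forsyth, Gurev,
and Shrima \cite{FGS} identified the permutation with a projective
transformation of $\Proj^1(\F_p)$; see \cite{LM,Fr} for more on the Hurwitz
case. Chari \cite{Ch} gave the definition by ideals, treated maximal orders
of any degree, and asked about Eichler and hereditary orders. Babei and Chari
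\cite{BC} then treated quaternionic Eichler orders. All these papers deal with
ideals of prime norm.

Here we find the sign for all quaternion orders and all $m$. The set $X(m)$ is
the product of the sets $X(p^k)$ with $p^k\parallel m$, and $\tau_Q$ acts on
each factor. Thus the numbers of fixed points multiply, and
\begin{equation}\label{eq:product}
\sgn(\tau_Q\mid X(m))=\prod_{p^k\parallel m}\sgn(\tau_Q\mid X(p^k))^{|X(m/p^k)|}.
\end{equation}
We therefore state our results for $m=p^k$, with $k\ge1$ and $p\nmid\N(Q)$.

Write $J(\cdot)$ for the Jacobson radical. If $B$ is a quaternion algebra, let
$p^n$ be the power of $p$ in the reduced discriminant of $\Or$. When $n=0$ we
have $\Or_p\cong M_2(\Z_p)$. When $n>0$, the quotient $\Or_p/J(\Or_p)$ is
$\F_p\times\F_p$, $\F_{p^2}$, or $\F_p$, and the \emph{Eichler symbol}
$\varepsilon$ is $1$, $-1$, or $0$, respectively. The orders with
$\varepsilon=1$ are the Eichler orders
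\[
E_n=\left\{\begin{pmatrix}a&b\\p^nc&d\end{pmatrix}:a,b,c,d\in\Z_p\right\}.
\]
For $Q\in E_n$, the letters $a,b,c,d$ will denote these coordinates.

\begin{theorem}\label{thm:sign}
Let $\Or$ be any order in any quaternion algebra over $\Q$.

If $p$ is odd, then the sign of $\tau_Q$ on $X(p^k)$ is $\legendre{\N(Q)}{p}$
in the following two cases, and it is $1$ in all others:
\begin{enumerate}
\item $n=0$ and $k\equiv1$ or $2\pmod4$;
\item $\varepsilon=\pm1$, both $n$ and $k$ are even, and $0<n\le k$.
\end{enumerate}

If $p=2$, let $\delta=(-1)^{(\N(Q)-1)/2}$. Put $\delta_k=\delta$ for odd
$k\ge3$, and $\delta_k=1$ for all other $k$. Then the sign is given by the
following table, in which $\eta$ is the sign of $Q$ modulo $2$ as an element of
$GL_2(\F_2)\cong S_3$.
\[
\begin{array}{l|l}
\Or_2&\text{sign}\\ \hline
M_2(\Z_2)&\eta\,\delta^{k-1}\\
E_n\text{ with }n=1\text{ or }n\ge3&(-1)^{b+c}\\
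E_2&(-1)^{b+c}\delta_k\\
\Z_2+2M_2(\Z_2),\text{ or }\varepsilon=-1\text{ and }n=2&\delta_k\\
\Z_2+J(E_1)\subset E_1,\text{ with }k\ge2&(-1)^{b+c}\\
\text{all other cases}&1
\end{array}
\]
\end{theorem}

For example, take the Hurwitz order, and let $m'$ be the odd part of $m$. By
\eqref{eq:product}, the sign on $X(m)$ is the Jacobi symbol
$\legendre{\N(Q)}{s}$ if $m'=s^2$. It is $\legendre{\N(Q)}{p}$ if $m'=p^ks^2$
with $k\equiv1\pmod4$ and $p\nmid s$, and it is $1$ otherwise.

To describe the fixed points, call $I\in X(p^k)$ \emph{strongly primitive} if
$\Or/I\cong(\Z/p^k\Z)^2$ as a group. This is automatic for $k=1$, and for $n=0$
it just says that $I\not\subseteq p\Or$. Let
\[
M=\{v\in B\otimes\Q_p:\tr(v)=0,\ \tr(v\Or_p)\subseteq\Z_p\},\qquad f(v)=p^n\N(v).
\]
Then $f$ is an integral ternary quadratic form on $M$, and $\Or_p$ is
\emph{Gorenstein} if $f$ represents a unit. Let $C_k$ be the set of points of
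the projective plane $\Proj(M/p^kM)$ that have a representative $v\in M$ with
$\ord_pf(v)=k$.

\begin{theorem}\label{thm:fixed}
Let $\Or$ be any quaternion order, and let $\Delta=\tr(Q)^2-4\N(Q)$.
\begin{enumerate}
\item Suppose $p\nmid\Delta$. Let $\rho(i)=\sum_{0\le h\le i}\legendre{\Delta}{p}^h$,
using the Kronecker symbol, so that $\rho(i)=0$ for $i<0$. Then $\tau_Q$ has
$\rho(k)$ fixed points on $X(p^k)$ if $n=0$, and $\rho(k)+\rho(k-n)$ if $n>0$.
\item Let $\Delta$ be arbitrary. If $\Or_p$ is not Gorenstein, there are no
strongly primitive ideals of norm $p^k$. Otherwise they are in bijection with
$C_k$, and the ideal corresponding to $v$ is fixed if and only if
$\tr(Qv)\,p^nv\in p^k\Or_p$.
\end{enumerate}
\end{theorem}

In higher degree the sign law persists for hereditary orders, but not for all
orders.

\begin{theorem}\label{thm:higher}
Let $p$ be odd and let $B$ have any degree. Suppose $\Or_p$ is hereditary, with
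$\Or_p/J(\Or_p)\cong M_{n_1}(\F_q)\times\dots\times M_{n_r}(\F_q)$, and let
$\kappa$ be the largest odd integer not exceeding $k$. Then the sign of
$\tau_Q$ on $X(p^k)$ is
\[
\legendre{\N(Q)}{p}^{e},\qquad\text{where}\quad e=\prod_{s=1}^r\binom{n_s+\kappa}{\kappa}.
\]
On the other hand, for each $\ell\ge3$ some order in $M_\ell(\Q)$ contains two
elements that have the same characteristic polynomial and opposite signs on
$X(p)$.
\end{theorem}

For prime norm, $e$ is odd exactly when all the $n_s$ are even. We also count
the fixed points for prime norm in every hereditary order
(Proposition~\ref{prop:herfixed}), and for every norm in a quaternion order
with $n\le1$ (Section~\ref{sec:fixed}). Two things are left undone. We do not
count the fixed ideals that fail to be strongly primitive when $n,k\ge2$ and
$p\mid\Delta$, and we do not find the sign at $p=2$ in degree greater than two.

\section{Ideals of prime power norm}

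By the Cayley--Hamilton theorem, $\N(\alpha)\in\Or_p\alpha$ for
$\alpha\in\Or_p$, so an ideal $I$ of norm $m$ contains $m\Or$. If $p\mid m$,
then $Q\in\Or_p^\times$, and the completion of $\tau_Q(I)$ at $p$ is $I_pQ$.
The local-global dictionary for lattices now gives the product decomposition
of $X(m)$ and reduces everything to a local problem.

From now on $R=\Z_p$, the symbols $\Or$ and $B$ denote completions at $p$,
$J=J(\Or)$, and $Q\in\Or^\times$. Put $\nu(\alpha)=\ord_p\N(\alpha)$. If
$\Omega\subseteq B$ is stable under multiplication by $\Or^\times$ on both
sides, let
\[
[\Omega]_k=\Or^\times\backslash\{\alpha\in\Omega:\nu(\alpha)=k\}.
\]
The group $\Or^\times/R^\times$ acts on this set by right multiplication, and
metacommutation is the action on $X_k=[\Or]_k$. The coset of $\alpha$ is fixed
by $Q$ exactly when $\alpha Q\alpha^{-1}\in\Or$. If $g\in B^\times$ normalizes
$\Or^\times$, then left multiplication by $g$ commutes with the action and
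identifies $[\Omega]_k$ with $[g\Omega]_{k+\nu(g)}$.

Until Section~\ref{sec:higher}, $B$ is a quaternion algebra, with conjugation
$\alpha\mapsto\alpha^\sigma$. Then $\Or\alpha$ has index $p^{2\nu(\alpha)}$ in
$\Or$. The first and third lemmas below belong to the standard structure
theory of quaternion orders (see \cite{Br1} and \cite[Chapter~24]{Vo}), and
counts of principal ideals can be found in \cite{Br2}. We include proofs
because we need the group action as well.

\begin{lemma}\label{lem:unram}
Suppose $\Or$ contains a quadratic ring $S$ whose discriminant is a unit, as it
does if $n=0$ or $\varepsilon=\pm1$. Then $\Or=S\oplus Sj$, where $j^2=p^n$ and
$ju=u^\sigma j$ for $u\in S$. If $n\ge1$, then $\Or/J=S/pS$. If $n=1$, then
$J=j\Or=\Or j$. If $n\ge2$, then $J=p\Or'$, where $\Or'=S\oplus Sp^{-1}j$ is an
order of reduced discriminant $p^{n-2}$.
\end{lemma}

\begin{proof}
If $n=0$ or $\varepsilon=\pm1$, we obtain $S$ by lifting an element of $\Or/J$
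with separable quadratic minimal polynomial. The form $\tr(yz^\sigma)$ is
unimodular on $S$, so $\Or=S\oplus S^\perp$. As $S$ is a product of discrete
valuation rings, $S^\perp=Sj$ for some $j$. The norm $S^\times\to R^\times$ is
surjective, so we may take $j^2=-\N(j)$ to be a power of $p$, and the
discriminant shows that it is $p^n$. For $n\ge1$ we have $J=pS\oplus Sj$, which
gives the remaining assertions.
\end{proof}

The case $k=1$ of the next lemma is due to Babei and Chari \cite{BC}.

\begin{lemma}\label{lem:discs}
Let $\Or=E_n$ and $n,k\ge1$. Then $[\Or\setminus J]_k$ is the disjoint union of
two copies $A_k$ and $A_k'$ of $R/p^kR$, on which $Q$ acts by
\[
z\mapsto\frac{b+dz}{a+p^ncz}\qquad\text{and}\qquad z\mapsto\frac{c+az}{d+p^nbz},
\]
respectively.
\end{lemma}

\begin{proof}
A nonunit outside $J$ has exactly one unit on its diagonal. Row operations in
$\Or^\times$ bring it to the form $\mat1z0{p^k}$ or $\mat{p^k}0{p^nz}1$, with
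$z$ unique modulo $p^k$. Multiplying the rows $(1,z)$ and $(p^nz,1)$ by $Q$
gives the formulas.
\end{proof}

If $n=1$, then $[J]_k\cong X_{k-1}$. Hence $X_k$ is a point when
$\varepsilon=-1$, while for $\Or=E_1$,
\begin{equation}\label{eq:iwahori}
X_k\cong\{\text{point}\}\sqcup\coprod_{i=1}^k(A_i\sqcup A_i').
\end{equation}
If $\Or=M_2(R)$, then $\alpha\mapsto R^2\alpha$ identifies $X_k$ with the set
of sublattices of index $p^k$ in $R^2$. Each is a power of $p$ times a lattice
with cyclic quotient, so
\begin{equation}\label{eq:maximal}
X_k\cong\coprod_{0\le i\le k,\ i\equiv k\ (2)}\Proj^1(R/p^iR),
\end{equation}
where the term $i=0$ is a point.

\begin{lemma}\label{lem:Pi}
Suppose $\varepsilon=0$, and let $\Pi\in\Or$ satisfy $\nu(\Pi)=1$. Then $\Pi$
normalizes $\Or$, and $\Pi^{-1}J$ is an order containing $\Or$ with index $p$.
\end{lemma}

\begin{proof}
The module $J/\Or\Pi$ has order $p$, so $J^2\subseteq\Or\Pi$. Since $\Or=R+J$,
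it follows that $\Pi\Or\subseteq\Or\Pi$, and equality holds by comparing
indices. Write $J=\Pi\Or+Rz$. Then $z^2=\tr(z)z-\N(z)$ lies in
$p\Or=\Pi\Pi^\sigma\Or\subseteq\Pi J$. Thus $J^2\subseteq\Pi J$, which says that
$\Pi^{-1}J$ is closed under multiplication.
\end{proof}

\section{A conic associated to an order}

Cohn and Kumar attach to a Hurwitz prime the line of trace zero elements in the
ideal it generates modulo $p$. For a general order we perform this construction
in the dual lattice $\Or^\sharp=\{y:\tr(y\Or)\subseteq R\}$, whose trace zero
part is $M$. For the geometric relation between even Clifford algebras and
conic bundles, see \cite{CI}.

We use the following known fact: $f$ is integral on $M$, and $\Or$ is
isomorphic to the even Clifford algebra of $(M,f)$ (see \cite{Br1} and
\cite[Chapters~22 and~24]{Vo}).

If $\Or$ is not Gorenstein, then $f/p$ is integral, and so $\Or=R+p\Or'$ for an
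order $\Or'$. A nonunit $\alpha\in\Or$ then lies in $p\Or'$, and
$\Or\alpha\subseteq R\alpha+p\Or$. Now for $I\in X_k$ the group $\Or/I$ has
order $p^{2k}$ and is killed by $p^k$. Hence $I$ is strongly primitive exactly
when its image in $\Or/p\Or$ has dimension at least two. This cannot happen
unless $\Or$ is Gorenstein.

Suppose that $\Or$ is Gorenstein, and fix $x\in M$ with $f(x)\in R^\times$.
Since $\nu(x)=-n$ and $[\Or^\sharp:\Or]=p^{2n}$, we have
$\Or^\sharp=\Or x=x\Or$. In particular, $x$ normalizes $\Or$, the form
$f=p^n\N$ is integral on all of $\Or^\sharp$, and
$p^n\Or^\sharp=x^{-1}\Or\subseteq\Or$.

\begin{proposition}\label{prop:conic}
The map $v\mapsto I_v=\Or x^{-1}v$, applied to representatives with
$\ord_pf(v)=k$, is a bijection from $C_k$ to the set of strongly primitive
ideals of norm $p^k$.
\end{proposition}

\begin{proof}
The ideal $I_v$ has norm $p^k$, so $xI_v=\Or v$ contains $p^k\Or^\sharp$. It
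follows that $I_v$ depends only on the point of $C_k$. Since
$v\notin p\Or^\sharp$, we have $\tr(\Or v)=R$. An element of $\Or v$ of trace
$1$ is independent of $v$ modulo $p\Or^\sharp$, so $I_v$ is strongly primitive.

Conversely, let $I=\Or\alpha$ be strongly primitive, and put
$T=xI=\Or^\sharp\alpha$. As $\alpha\notin p\Or$, there is $y\in T$ of trace $1$.
For any such $y$ we have $\Or^\sharp=Ry\oplus M$ and $T=Ry\oplus(T\cap M)$.
Hence $M/(T\cap M)\cong(R/p^kR)^2$, and $T\cap M=Rv+p^kM$ for a primitive
vector $v$ whose class in $\Proj(M/p^kM)$ is determined by $I$. Choosing $y$ in
$\Or v$, we obtain
\[
T=\Or v+p^k\Or^\sharp.
\]

The form $f$ is divisible by $p^k$ on $T$, and $\ord_pf(x\alpha)=k$. It remains
to show that $\ord_pf(v+p^kw)=k$ for some $w\in M$. Otherwise
$p^{k+1}\mid f(v)$, and $\tr(p^nvw)\in pR$ for all $w\in M$. Since $M$ is dual
to $\Or/R$, the latter condition gives $p^nv\in R+p\Or$. But $p$ divides
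$\N(p^nv)$, so $p^nv\in p\Or$. Then for $u\in\Or$ and $z\in\Or^\sharp$,
\[
f(uv+p^kz)=\N(u)f(v)+p^k\tr(u\,p^nv\,z^\sigma)+p^{2k}f(z)\equiv0\pmod{p^{k+1}},
\]
which contradicts $\ord_pf(x\alpha)=k$.
\end{proof}

\section{Fixed points}\label{sec:fixed}

If $v\in B^\times$ has trace zero and $y\in B$, then
$\tr(vy)=vy-y^\sigma v$, and therefore
\begin{equation}\label{eq:reflect}
vyv^{-1}=y^\sigma+\tr(vy)v^{-1}.
\end{equation}
We consider three situations, which overlap.

\case{1} $p\nmid\Delta$.
The ring $S=R[Q]$ has $\rho(i)$ ideals of index $p^i$, all principal. If $n=0$,
then $R^2\cong S$ as an $S$-module, and the fixed sublattices are the ideals of
$S$. So there are $\rho(k)$ fixed points.

Let $n>0$, write $\Or=S\oplus Sj$, and suppose that $Q'=\alpha Q\alpha^{-1}$
lies in $\Or$. The images of $Q$ and $Q'$ in $\Or/J=S/pS$ have the same trace
and norm, so $Q'\equiv Q_1\pmod J$ for some $Q_1\in\{Q,Q^\sigma\}$. Then
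$u=Q'-Q_1^\sigma$ is a unit, and $Q'u=uQ_1$. Thus $u^{-1}\alpha$ conjugates $Q$
to $Q_1$, and so it lies in $S$ or $Sj$. Conversely, elements of $S$ and $Sj$
give fixed cosets. These two families contain $\rho(k)$ and $\rho(k-n)$ points
of $X_k$, and they are disjoint because $Sj$ contains no unit.

\case{2} Strongly primitive ideals.
Since $x$ normalizes $\Or$, the ideal $I_v$ is fixed exactly when
$vQv^{-1}\in\Or$. By \eqref{eq:reflect} and the equation $v^{-1}=-p^nv/f(v)$,
this means that $\tr(Qv)\,p^nv\in p^k\Or$. Together with Case~1 and the previous
section, this proves Theorem~\ref{thm:fixed}.

\case{3} $n\le1$.
Let $n=0$, and write a nonscalar $Q$ as $u+p^hQ_0$, where $u\in R$ and
$Q_0\in\Or$ is not scalar modulo $p$. A point $w$ of $\Proj^1(R/p^iR)$ is fixed
exactly when $p^h\det(w,wQ_0)\equiv0\pmod{p^i}$. For $i\le h$, every point is
fixed. For $i>h$, we put $Q_0$ in companion form and find
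\[
p^h\cdot\#\{z\in R/p^{i-h}R:z^2-\tr(Q_0)z+\N(Q_0)=0\}
\]
fixed points. Summing over \eqref{eq:maximal} gives the count on $X_k$. For
$\Or=E_1$, formula \eqref{eq:iwahori} shows that the count is $1$ plus the sum,
over $1\le i\le k$, of the numbers of roots modulo $p^i$ of
\[
pcz^2+(a-d)z-b\qquad\text{and}\qquad pbz^2+(d-a)z-c.
\]
In the remaining case $X_k$ is a point. Applied to the powers of $Q$, these
counts determine the cycle structure of $\tau_Q$.

\section{Sign of the permutation at odd primes}

Let $p$ be odd. A character $\Or^\times/R^\times\to\{\pm1\}$ is trivial on
pro-$p$ subgroups. If $\varepsilon=0$, then $\Or^\times=R^\times(1+J)$, so the
sign is $1$.

Otherwise write $\Or=S\oplus Sj$. If $n=0$, take $S$ to be the ring of diagonal
matrices and put $\varepsilon=1$. Choose a root of unity $t\in S^\times$, of
order prime to $p$, that generates the cyclic group
$(S/pS)^\times/\F_p^\times$ of order $p-\varepsilon$. Then
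$\legendre{\N(t)}{p}=-1$, and $\Or^\times$ is generated by $t$, the scalars, and
pro-$p$ subgroups.

For $0<i<p-\varepsilon$, the discriminant of $t^i$ is a unit. By
Theorem~\ref{thm:fixed}, all these powers have the same number $\varphi_k$ of
fixed points. Hence the nontrivial cycles of $t$ have the even length
$p-\varepsilon$, and
\[
\sgn(\tau_Q\mid X_k)=\legendre{\N(Q)}{p}^{e_k},\qquad\text{where}\quad
e_k=\frac{|X_k|-\varphi_k}{p-\varepsilon}.
\]
We now find the parity of $e_k$.

\case{1} $n=0$.
Here $|X_k|=1+p+\dots+p^k$ and $\varphi_k=k+1$. Thus
$e_k\equiv1+2+\dots+k\pmod2$, which is odd exactly when $k\equiv1,2\pmod4$.

\case{2} $n=1$.
If $\varepsilon=-1$, then $X_k$ is a point. If $\varepsilon=1$, then
$|X_k|=1+2(p+\dots+p^k)$ and $\varphi_k=2k+1$, so $e_k$ is even.

\medskip
For $n\ge2$ we have $J=p\Or'$, as in Lemma~\ref{lem:unram}. Primed symbols will
refer to $\Or'$, with $X'_{-1}$ empty and $e'_{-1}=e'_0=0$. If
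$\varepsilon=-1$, every nonunit is in $J$, and if $\varepsilon=1$ the other
nonunits are described by Lemma~\ref{lem:discs}. Therefore
\[
|X_k|=(1+\varepsilon)p^k+[\Or'^\times:\Or^\times]\,|X'_{k-2}|.
\]
Note also that $\rho(k)=1+\varepsilon+\rho(k-2)$, and that
$(1+\varepsilon)(p^k-1)/(p-\varepsilon)$ is an even integer.

\case{3} $n=2$.
The index is $|GL_2(\F_p)|/|(S/pS)^\times|=p(p+\varepsilon)$, which equals
$(p-\varepsilon)(p+2\varepsilon)+2$. Since
$\varphi_k=1+\varepsilon+2\rho(k-2)$,
\[
e_k\equiv(p+2\varepsilon)|X'_{k-2}|+2\,\frac{|X'_{k-2}|-\rho(k-2)}{p-\varepsilon}\pmod2.
\]
We have $|X'_{k-2}|=\sum_{0\le i\le k-2}p^i$, so the fraction is an integer and
$e_k\equiv k-1\pmod2$.

\case{4} $n\ge3$.
The index is $p^2$, and $\varphi_k=1+\varepsilon+\varphi'_{k-2}$. Thus
\[
e_k\equiv(p+\varepsilon)|X'_{k-2}|+e'_{k-2}\equiv e'_{k-2}\pmod2.
\]

\medskip
By induction, for $n>0$ the number $e_k$ is odd exactly when $n$ and $k$ are
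even and $k\ge n$. This proves Theorem~\ref{thm:sign} for odd $p$.

\section{Sign of the permutation at the prime two}

Let $p=2$. The group $1+J$ can now act by odd permutations, so the orders with
$\varepsilon=0$ require an argument. We begin with three lemmas.

\begin{lemma}\label{lem:klein}
A permutation of a finite set that commutes with a free action of $(\Z/2\Z)^2$
is even. A permutation that commutes with a free action of $\Z/3\Z$ has the same
sign as the permutation it induces on the orbits.
\end{lemma}

\begin{proof}
Such a permutation is a product of translations on single orbits and exchanges
of two orbits. In the first case these consist of two and four transpositions.
In the second they consist of a $3$-cycle and of three transpositions.
\end{proof}

\begin{lemma}\label{lem:dyadic}
For $Q\in E_1^\times$, the signs on $A_1$ and $A_1'$ are $(-1)^b$ and $(-1)^c$,
and the sign on each of $A_i$ and $A_i'$ is $(-1)^{b+c}\delta$ for $i\ge2$. For
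$Q\in GL_2(R)$, the sign on $\Proj^1(R/2^iR)$ is $\eta$ if $i=1$, is
$\eta\delta$ if $i=2$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
All these expressions are characters, and $A_i'$ is obtained from $A_i$ by
exchanging $a,b$ with $d,c$. For the first assertion it therefore suffices to
examine the maps $z\mapsto z+1$, $z\mapsto dz$, and $z\mapsto z/(1+2z)$ on
$A_i$.

The first is a $2^i$-cycle, and the other two are trivial if $i=1$. Let
$i\ge2$. Sorting $z$ by valuation decomposes the second map into the actions of
$d$ on $(R/2^hR)^\times$ for $h\le i$. The term $h=2$ has sign $\delta$, and the
terms $h\ge3$ are even by Lemma~\ref{lem:klein}. The $l$th iterate of the third
map is $z/(1+2lz)$. Hence the elements of valuation $h$ are either all fixed or
form $2^h$ cycles of length $2^{i-2h-1}$. Only $h=0$ contributes to the sign,
which is $-1$.

The points $(1:z)$ and $(2z:1)$ decompose $\Proj^1(R/2^iR)$ as
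$A_i\sqcup A'_{i-1}$ under $E_1^\times$, where $A_0'$ is a point. This proves
the last assertion on $E_1^\times$, where $\eta=(-1)^b$. It follows on $GL_2(R)$
because $E_1^\times$ has odd index.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\Or$ be Gorenstein with $\varepsilon=0$, and let $x\in M$ have $f(x)$ odd.
Then $x^{-1}\in2\Or$, and each $Q\in\Or^\times$ has the same sign on a finite
set $[\Omega]_k$ as on $[x\Omega x^{-1}]_k$.
\end{lemma}

\begin{proof}
Every element of $\Or=R+J$ has even trace. Thus $1/2\in\Or^\sharp=\Or x$, so
$x^{-1}\in2\Or$. By \eqref{eq:reflect}, $xQx^{-1}\equiv Q^\sigma\equiv Q$ modulo
$2\Or$. Put $h=Q^{-1}xQx^{-1}$. The two elements $(1\pm h)/2$ lie in the local
ring $\Or$ and have sum $1$, so one of them is a unit. Because $\N(h)=1$, we
have $(1\pm h)^2=(\tr(h)\pm2)h$. Hence $h$ is a square in
$\Or^\times/R^\times$, and $Q$ and $xQx^{-1}$ always have the same sign.
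Finally, conjugation by $x$ carries the action of $Q$ on $[\Omega]_k$ to that of
$xQx^{-1}$ on $[x\Omega x^{-1}]_k$.
\end{proof}

We will also use the following observation. For any order $\Or'$, the group
$(1+J(\Or'))/(1+2\Or')$ is an elementary abelian $2$-group, since
$\theta^2=\tr(\theta)\theta-\N(\theta)\in2\Or'$ for $\theta\in J(\Or')$.

\case{1} $n=0$.
By \eqref{eq:maximal} and Lemma~\ref{lem:dyadic}, the sign is $\eta$ for odd $k$
and $\eta\delta$ for even $k$.

\case{2} $\Or=R+2\Or'$ for an order $\Or'$.
This includes all orders that are not Gorenstein. We have $\Or^\times=1+2\Or'$
and $X_k\cong[\Or']_{k-2}$, and $\Or'^\times/\Or^\times$ acts freely on the
latter set by left multiplication. If $\Or'\not\cong M_2(R)$, then
$J(\Or')/2\Or'$ has order at least $4$. By the observation above and
Lemma~\ref{lem:klein}, the sign is $1$.

If $\Or'=M_2(R)$, a point of $[\Or']_{k-2}$ is a sublattice $Y\subseteq R^2$ of
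index $2^{k-2}$, together with an ordering of its three sublattices of index
$2$. Suppose $Y$ belongs to the term $\Proj^1(R/2^iR)$ of \eqref{eq:maximal}.
For $i=0$ the action of $\Or^\times$ is trivial. For $i\ge1$, one of the three
sublattices belongs to $\Proj^1(R/2^{i-1}R)$, and the other two are the points
of $\Proj^1(R/2^{i+1}R)$ above $Y$. An ordering is specified by the position of
the former sublattice and by which of the latter two comes first. We thus
obtain three copies of $\Proj^1(R/2^{i+1}R)$. Only $i=1$ contributes to the
sign, and $\eta=1$ on $\Or^\times$, so the sign is $\delta_k$.

\case{3} $\varepsilon=\pm1$.
If $n=1$, then either $X_k$ is a point, or \eqref{eq:iwahori} and
Lemma~\ref{lem:dyadic} give the sign $(-1)^{b+c}$.

Let $n\ge2$, so that $J=2\Or'$, and put $\Or_*=R+J$. The group
$\Or^\times/\Or_*^\times$ has order $1$ or $3$. It acts freely on the ideals of
norm $2^k$ in $\Or_*$, with quotient $[J]_k$. By Case~2 and
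Lemma~\ref{lem:klein}, the sign on $[J]_k$ is $\delta_k$ if $n=2$ and $1$ if
$n>2$. This holds on $\Or_*^\times$, and hence on $\Or^\times$ because the index
is odd.

If $\varepsilon=-1$, then $X_k=[J]_k$. If $\varepsilon=1$, we must add $A_k$ and
$A_k'$. Since $2^{n-1}c$ is even, Lemma~\ref{lem:dyadic} gives the sign
$(-1)^b$ on $A_1$ and $(-1)^b\delta$ on $A_k$ for $k\ge2$. The same holds for
$A_k'$ with $c$ in place of $b$, so the extra factor is $(-1)^{b+c}$.

\medskip
In the remaining cases, $\Or$ is Gorenstein and $\varepsilon=0$, so
$\Or^\times=1+J$. Let $x$ be as in Lemma~\ref{lem:pair}.

\case{4} Some $\Pi\in\Or$ has $\nu(\Pi)=1$.
By Lemma~\ref{lem:Pi}, every such element normalizes $\Or$, so the action on
$X_1$ is trivial. Let $k\ge2$ and $\Or'=\Pi^{-1}J$. Then
$X_k\cong[\Or']_{k-1}$. The order $\Or'$ is normalized by $\Pi$, so it is not
isomorphic to $M_2(R)$, and hence the topologically nilpotent element $\Pi$ lies
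in $J(\Or')$. By Lemma~\ref{lem:unram}, either $\Or'$ has Eichler symbol $0$, or
it has reduced discriminant $2$ and $J(\Or')=\Pi\Or'$.

In the second alternative, $\Or=R+J(\Or')$. If $\Or'=E_1$, then
$\Or^\times=E_1^\times$, and Case~3 gives the sign $(-1)^{b+c}$. Otherwise
$\Or'$ is the maximal order of a division algebra. Then $\Or^\times=1+J(\Or')$
is normal in $B^\times$ and acts trivially.

In the first alternative, put $\Or''=\Pi^{-1}J(\Or')$. The same two alternatives
apply to $\Or''$, and $X_k\cong[\Or'']_{k-2}$. We have
$2\Or''=\Pi^2\Or''\subseteq J\subseteq J(\Or'')$. By our observation,
$\Or^\times$ is normal in $G=1+J(\Or'')$, with elementary abelian quotient. If
$\Or''$ has Eichler symbol $0$, this quotient has order $4$, and the sign is $1$
by Lemma~\ref{lem:klein}.

Suppose instead that $\Or''$ has reduced discriminant $2$, so that $n=3$. By
removing powers of $\Pi$ on the left, we decompose $X_k$ into sets
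$[\Or''\setminus J(\Or'')]_i$. The set $\Or''\setminus J(\Or'')$ consists of
three cosets of $J(\Or'')$. One is $G$, on which the action is trivial. The
other two are exchanged by $\sigma$. For $y\in\Or''$ we have
$\tr(xy)\in\frac12R$, and $x^{-1}/2\in J$ because $\nu(x^{-1}/2)=n-2>0$. So
\eqref{eq:reflect} gives $xyx^{-1}\equiv y^\sigma\pmod{J(\Or'')}$. By
Lemma~\ref{lem:pair}, the signs from these two cosets cancel, and the total sign
is $1$.

\case{5} No element of $\Or$ has $\nu=1$.
The bilinear form of $f$ is even, because $p^nM\subseteq x^{-1}\Or\subseteq2\Or$.
Thus $M_0=\{v\in M:f(v)\in2R\}$ is a sublattice of index $2$. For $v\in M_0$ the
element $x^{-1}v\in\Or$ has $\nu(x^{-1}v)=\ord_2f(v)$, so $4\mid f(v)$.

Choose a basis $w_1,w_2,w_3$ of $M$ such that $2w_1,w_2,w_3$ is a basis of
$M_0$. The even Clifford algebra $\Or$ has the basis $1$, $w_1w_2$, $w_1w_3$,
$w_2w_3$. That of $(M_0,f/4)$ is a larger order $\Or''$, with the basis $1$,
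$w_1w_2/2$, $w_1w_3/2$, $w_2w_3/4$. Therefore
\[
\Or=R+2L,\qquad J=2L,\qquad X_k\cong[L]_{k-2},
\]
where $L$ is a lattice of index $2$ in $\Or''$ that contains $1$. Also $n\ge4$,
since $[\Or'':\Or]=16$. Each coset of $2\Or''$ in $L$ is stable under
$\Or^\times$ on both sides, and we treat these cosets separately.

As in Case~4, we have $x^{-1}/2\in J$, and so
$xyx^{-1}\equiv y^\sigma\pmod{2\Or''}$ for $y\in L$. If $\tr(y)$ is odd, then
$y^\sigma\equiv y+1$. The cosets of odd trace are therefore exchanged in pairs
by $x$, and their signs cancel by Lemma~\ref{lem:pair}.

The other cosets are those of $0$, $1$, $\theta$, and $1+\theta$, where $\theta$
runs over the elements of $L\setminus2\Or''$ with even trace and even norm.
There is such a $\theta$, because at least four cosets have even trace. Fix one,
and let $g=1+\theta$. Then $g^2\in1+2L=\Or^\times$. The identities
\[
\theta y+y\theta=\tr(\theta)y+\tr(y)\theta-\tr(\theta y^\sigma),\qquad
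\theta y\theta=\tr(\theta y)\theta-\N(\theta)y^\sigma
\]
show that $gLg\subseteq L$. As $g^{-1}\equiv g\pmod{2\Or''}$, it follows that
$g$ normalizes $\Or^\times$. So does $1+2\Or''$, which contains $\Or^\times$
with index $2$. If $G$ is the group generated by $g$ and $1+2\Or''$, then
$G/\Or^\times\cong(\Z/2\Z)^2$.

Left multiplication by $G$ preserves $2\Or''$ and $\theta+2\Or''$, so these
cosets contribute even permutations by Lemma~\ref{lem:klein}. The cosets of $1$
and $g$ lie in $G$, and the action on them is trivial. The total sign is again
$1$.

\medskip
These cases cover all quaternion orders over $\Z_2$, and
Theorem~\ref{thm:sign} follows.

\section{Algebras of higher degree}\label{sec:higher}

Let $\Or$ be hereditary. We recall its description by lattice chains
\cite[\S39]{Re}. The algebra $B$ is the endomorphism ring, acting on the right,
of a left vector space $V$ over a division algebra $D$. Let $\Lambda$ be the
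maximal order of $D$, with uniformizer $\varpi$ and residue field $\F_q$. There
is a decreasing chain of $\Lambda$-lattices $(L_i)_{i\in\Z}$ in $V$ such that
\[
L_{i+r}=\varpi L_i,\qquad \dim_{\F_q}L_i/L_{i+1}=n_i,\qquad
\Or=\{\alpha:L_i\alpha\subseteq L_i\text{ for all }i\},
\]
where the index of $n_i$ is read modulo $r$. Every such chain has an
\emph{adapted basis}, meaning that each $L_i$ is the sum of its intersections
with the coordinate axes. We say that a basis vector has \emph{level} $s$ if it
lies in $L_s\setminus L_{s+1}$. We may arrange that $n_s$ basis vectors have
level $s$, for $1\le s\le r$.

By the existence of adapted bases, $B^\times$ is transitive on the chains with
given $n_i$. The stabilizer of $(L_i)$ is $\Or^\times$, and $L_i/L_i\alpha$ has
length $\nu(\alpha)$ for $\alpha\in\Or$. Thus $\alpha\mapsto(L_i\alpha)$
identifies $X_k$ with the set of decreasing chains $(Y_i)$ such that
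$Y_{i+r}=\varpi Y_i$ and $Y_i$ has colength $k$ in $L_i$ for all $i$.

For $i\le i'\le i+r$, let $F(i,i')$ be the number of $Q$-stable hyperplanes in
the $\F_q$-space $L_i/L_{i'}$. The case $r=1$ of the following count is due to
Chari \cite{Ch}.

\begin{proposition}\label{prop:herfixed}
For every $p$, the number of fixed points of $\tau_Q$ on $X_1$ is
\[
\sum_{\Sigma}\ \prod_{s\in\Sigma,\ 1\le s\le r}\bigl(F(s'+1,s+1)-F(s'+1,s)\bigr),
\]
where $\Sigma$ runs over the nonempty subsets of $\Z$ with $\Sigma+r=\Sigma$,
and $s'$ is the predecessor of $s$ in $\Sigma$.
\end{proposition}

\begin{proof}
Given $(Y_i)\in X_1$, let $\Sigma=\{i:L_{i+1}\subseteq Y_i\}$. If
$i\notin\Sigma$, then $Y_{i+1}=Y_i\cap L_{i+1}$. Hence $\Sigma$ is nonempty, for
otherwise $Y_r=Y_0\cap L_r=L_r$. For $s\in\Sigma$, the lattice $Y_{s'+1}$
contains $L_{s+1}$ but not $L_s$, and $Y_i=Y_{s'+1}\cap L_i$ for $s'<i\le s$.
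Conversely, every periodic choice of such lattices of colength one defines a
chain in $X_1$. The chain is fixed exactly when each chosen lattice is.
\end{proof}

Now let $p$ be odd. Choose a basis vector $v$ of level $s$, and let $V'$ be the
span of the other basis vectors. Let $\zeta\in\Lambda$ be a root of unity of
order $q-1$, and let $t_s\in\Or^\times$ send $v$ to $\zeta v$ and fix $V'$
pointwise.

\begin{lemma}\label{lem:ts}
For every $s$, the sign of $t_s$ on $X_k$ is
$(-1)^{|X_0|+|X_1|+\dots+|X_\kappa|}$.
\end{lemma}

\begin{proof}
Call a chain \emph{split} if each of its lattices decomposes along
$V=Dv\oplus V'$. Split chains are fixed by $t_s$. If $t_s^i\ne1$, then the
average of the powers of $t_s^i$ is the projection onto $V'$, so a chain fixed
by $t_s^i$ is split. The other chains therefore form cycles of the even length
$q-1$. We count them by separating a sublattice from its quotient, as in the
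usual computation of the zeta function of a maximal order.

Write $L_i=K_i\oplus H_i$, with $K_i\subset Dv$ and $H_i\subset V'$. Given
$(Y_i)\in X_k$, put $Z_i=Y_i\cap V'$. The projection of $Y_i$ to $Dv$ is
$K_{i+h}$, for a unique $h\ge0$ independent of $i$. We thereby associate to
$(Y_i)$ the split chain $(K_{i+h}\oplus Z_i)\in X_k$.

Let $u=s-h$. The chains associated to a given split chain are obtained by
choosing $z\in H_u/Z_u$, setting
\[
Y_i=\Lambda(v+z)+Z_i\qquad(u-r<i\le u),
\]
and extending periodically. Since $K_u/K_s$ has length $\lfloor h/r\rfloor$,
there are $q^{k-\lfloor h/r\rfloor}$ of them.

Let $W_l$ be the number of split chains in $X_l$ with $h<r$. Replacing $h$ by
$h+r$ increases every colength by one. Hence $X_k$ contains $\sum_{l\le k}W_l$
split chains, and $|X_k|=\sum_{l\le k}q^lW_l$. In particular,
$W_l\equiv|X_l|+|X_{l-1}|\pmod2$ for $l\ge1$. The number of nontrivial cycles of
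$t_s$ is
\[
\sum_{l\le k}\frac{q^l-1}{q-1}\,W_l\equiv\sum_{l\le k,\ l\text{ odd}}W_l
\equiv|X_0|+|X_1|+\dots+|X_\kappa|\pmod2.\qedhere
\]
\end{proof}

The exact values of $|X_l|$ were found by Denert \cite{De}, and Carnevale and
Tielker \cite{CT} expressed their generating function in terms of Hadamard
products. We need only a congruence, which has a short direct proof.

\begin{lemma}\label{lem:parity}
We have $|X_0|+\dots+|X_k|\equiv\prod_{s=1}^r\binom{n_s+k}{k}\pmod2$.
\end{lemma}

\begin{proof}
The sign changes of the basis vectors form a $2$-group, so it suffices to count
the chains they fix. These are the chains that decompose along all the axes.
Such a chain is given by a shift $h\ge0$ on each axis, as in the previous proof.

Let the exponent of $y_i$ record the colength at $i$, with indices modulo $r$. A
shift by $h$ on an axis of level $s$ contributes $y_sy_{s-1}\cdots y_{s-h+1}$.
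The sum of these monomials over $h\ge0$ is $1+z_s$, where $z_s=y_s(1+z_{s-1})$.
We therefore want the coefficient of $(y_1\cdots y_r)^k$ in
\[
(1-y_1\cdots y_r)^{-1}\prod_s(1+z_s)^{n_s}.
\]

Good's form of Lagrange inversion \cite{Go} says the following. If
$z_s=y_s\phi_s(z)$ with $\phi_s(0)\ne0$, then the coefficient of
$(y_1\cdots y_r)^k$ in
$\Phi(z)/\det(I-(y_s\,\partial\phi_s/\partial z_i)_{s,i})$ equals the
coefficient of $(z_1\cdots z_r)^k$ in $\Phi(z)\prod_s\phi_s(z)^k$. For
$\phi_s=1+z_{s-1}$, the determinant is $1-y_1\cdots y_r$. We obtain the
coefficient of $(z_1\cdots z_r)^k$ in $\prod_s(1+z_s)^{n_s+k}$, as required.
\end{proof}

Since $\Or^\times/(1+J)=\prod_sGL_{n_s}(\F_q)$, the group $\Or^\times$ is
generated by $t_1,\dots,t_r$ and pro-$p$ subgroups. Modulo $p$, the element
$\N(t_s)$ is the norm from $\F_q$ to $\F_p$ of a generator of $\F_q^\times$, so
it is not a square. By Lemmas~\ref{lem:ts} and~\ref{lem:parity}, the sign and
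the character $\legendre{\N(Q)}{p}^e$ agree on every $t_s$. They are therefore
equal, which is the first part of Theorem~\ref{thm:higher}. The second part is
contained in the following proposition.

\begin{proposition}
Let $\ell\ge3$, and consider the order of matrices in $M_\ell(\Z)$ that are
block diagonal modulo $p$, with blocks of sizes $2,1,\dots,1$. If $g$ is a
primitive root modulo $p$, then $\diag(g,1,\dots,1)$ is odd on $X(p)$, while
$\diag(1,\dots,1,g)$ is even.
\end{proposition}

\begin{proof}
Modulo $p^2$, the determinant of an element $\alpha$ of the completed order is
the product of the determinants of its diagonal blocks. So if $\nu(\alpha)=1$,
exactly one block is not invertible. Let $T$ be its set of indices, and let $U$
be the complement. Left multiplication by units brings $\alpha$ to the form
$\mat{\alpha_0}0{pC}I$ with respect to $T\sqcup U$. The coset of $\alpha$
corresponds to the lattice $Y=R^T\alpha_0$, which has index $p$ in $R^T$,
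together with the class of $C$ in $(R^T/Y)^U$. A diagonal unit $t$ acts by
$(Y,C)\mapsto(Yt_T,t_U^{-1}Ct_T)$.

By Zolotarev's lemma, the sign of a diagonal linear map over $\F_p$ is the
quadratic character of its determinant. For $T=\{i\}$, the element $t$ acts on
$\F_p^{\ell-1}$ with determinant $t_i^\ell/\det t$.

Let $t=\diag(g,1,\dots,1)$. The blocks of size one contribute $(-1)^{\ell-2}$.
For $T=\{1,2\}$, two lattices $Y$ are fixed, and their fibers contribute
$(-1)^{\ell-2}$ and $1$. The points above the other $p-1$ lattices form
$p^{\ell-2}$ cycles of length $p-1$. The total sign is $-1$.

Let $t=\diag(1,\dots,1,g)$. The determinants from the blocks of size one have
product $g^2$. For $T=\{1,2\}$, all $p+1$ lattices are fixed, and their fibers
have equal signs. The total sign is $1$.
\end{proof}

\end{document}
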